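\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lifetime and semileptonic decays of the tetraquark
$T_{bb;\bar u\bar d}^{-}$ beyond the leading power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak decays of the stable tetraquark $T_{bb;\bar u\bar d}^{-}$ are
studied in the heavy quark expansion through order $1/m_b^3$. The
light-quark parts of all relevant matrix elements are expressed through
those of the $\Lambda_b$ baryon, and the spectator effects are normalized
to the measured $\Xi_b^0$--$\Xi_b^-$ width difference. Two parameters of
the $bb$ pair remain and are estimated from bottomonium. We find the
lifetime $\tau=(0.81\pm0.04)~\mathrm{ps}$ and the inclusive width
$\Gamma(X_{bc}e\bar\nu_e)=(8.7\pm0.3)\times10^{-11}~\mathrm{MeV}$. We also
show that all final states with $J^P=0^+$ together take at most one third
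of the inclusive semileptonic width. This bound holds for each lepton
flavor, to all orders in $\alpha_s$ and up to corrections of order
$1/m_b^3$, whatever the mass and structure of the final state. The QCD sum
rule prediction for the decay to the scalar tetraquark
$Z_{bc;\bar u\bar d}^{0}$ exceeds it by three orders of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

A system of two heavy quarks and two light antiquarks becomes stable
against strong decay when the heavy mass is large enough
\cite{Ader,ManoharWise}. The $b$ quark appears to meet this condition. Mass
relations \cite{KR,EQ} and lattice QCD \cite{Alexandrou,Hoffmann} place the
isoscalar $J^P=1^+$ state $T_{bb;\bar u\bar d}^{-}$ (below, $T$) under the
$\bar B\bar B^*$ threshold. Its electromagnetic form factors have also been
computed on the lattice. They indicate a compact spin-one $bb$ diquark
surrounded by a spinless light antidiquark \cite{Vujmilovic}.

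Searches for this particle, for instance through displaced $B_c$ mesons
\cite{Gershon}, depend on its lifetime. The published values differ by
almost three orders of magnitude. Agaev, Azizi, Barsbay and Sundu
\cite{Agaev} applied three-point sum rules to the transition to the scalar
tetraquark $Z_{bc}^0=[bc][\bar u\bar d]$. They obtained
\begin{equation}
\Gamma(T\to Z_{bc}^0e\bar\nu_e)=(2.65\pm0.78)\times10^{-8}~\mathrm{MeV}
\label{eq:SR}
\end{equation}
and, from the three lepton channels, $\tau=9.18^{+1.90}_{-1.34}$~fs.
Karliner and Rosner estimated $367$~fs \cite{KR}. A sum over exclusive
modes in a four-body quark model gave $7.6$~ps \cite{Hernandez}.

The closest predecessor of our calculation is the estimate
$\tau\approx0.8$~ps of Ali, Parkhomenko, Qin and Wang \cite{Ali18}. It uses
the leading term of the heavy quark expansion (HQE), in which the two $b$
quarks decay as free particles. A later study \cite{Ali24} quotes the range
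$0.4$--$0.8$~ps. By modeling the form factors on those of $B\to D^{(*)}$,
it finds a width for $T\to Z_{bc}^0e\bar\nu_e$ almost four orders of
magnitude below Eq.~(\ref{eq:SR}).

For baryons the theory is more advanced. Power corrections have been
evaluated for singly bottom \cite{NS,LPR26} and doubly bottom states
\cite{Likhoded,ChengLiu,Dulibic}, in the latter case with separate
heavy-heavy and heavy-light contributions. These results do not carry over
to $T$. Its spectators are antiquarks, as in a meson, but they do not form
color singlets with the decaying quark. To our knowledge the power
corrections to the width of $T$ have not been calculated.

Here we calculate them through order $1/m_b^3$. We use the heavy
diquark--antiquark symmetry of Savage and Wise \cite{SavageWise}, which was
applied to the mass of $T$ in Ref.~\cite{EQ}, and Voloshin's idea of
extracting four-quark matrix elements from measured baryon lifetimes
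\cite{Voloshin}. We also bound the exclusive width. Inclusive bounds on
exclusive transitions are a known tool \cite{BSUV,BLRW}. The new point is
that the spin structure of $T$ strengthens the bound for scalar final
states by a factor of three.

Section~\ref{sec:Par} is devoted to the hadronic parameters of $T$. In
Sec.~\ref{sec:Dec} we obtain the inclusive semileptonic width, the bound on
$T\to Z_{bc}^0l\bar\nu_l$ and the lifetime. Section~\ref{sec:Con} compares
them with earlier predictions. The Appendix gives the decomposition of the
semileptonic rate on which the bound rests.

\section{Hadronic parameters of the tetraquark $T_{bb;\bar u\bar d}^{-}$}
\label{sec:Par}

For a hadron $H$ with $N_b$ bottom quarks we use spin-averaged matrix
elements per $b$ quark,
$\langle O\rangle_H=\langle H|O|H\rangle/(2M_HN_b)$. The HQE then reads
\begin{equation}
\frac{\Gamma(H)}{N_b}=\Gamma_b-k_\pi\mu_\pi^2-k_G\mu_G^2-k_D\rho_D^3
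+\sum_q\Gamma_q+\ldots
\label{eq:HQE}
\end{equation}
Here $\Gamma_b$ is the free-quark width and $\Gamma_q$ is the contribution
of the spectator flavor $q$. The kinetic, chromomagnetic and Darwin
parameters are
\begin{align}
\mu_\pi^2&=-\langle\bar b_v(iD)^2b_v\rangle,\notag\\
\mu_G^2&=\langle\bar b_v\,iD_\mu iD_\nu(-i\sigma^{\mu\nu})b_v\rangle,
\notag\\
\rho_D^3&=\langle\bar b_v\,iD_\mu(iv\cdot D)iD^\mu b_v\rangle .
\end{align}

The coefficients do not depend on $H$. With the parameters in GeV units,
Ref.~\cite{LPR22} gives $(k_\pi,k_G,k_D)=(0.14,\,0.24,\,1.35)\,\Gamma_0$,
where $\Gamma_0=G_F^2m_b^5|V_{cb}|^2/192\pi^3$. The input of
Table~\ref{tab:In} leads to
\begin{equation}
(k_\pi,k_G,k_D)=(0.0173,\ 0.0297,\ 0.167)~\mathrm{ps}^{-1}.
\label{eq:k}
\end{equation}
We shall compare $T$ with $\Lambda_b$, so that $\Gamma_b$ cancels to all
orders in $\alpha_s$.

\begin{table}[b]
\begin{tabular}{|c|c|}
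\hline\hline
Quantity & Value\\ \hline
$m_b$ (kinetic scheme) & $4.573$ GeV\\
$z=m_c^2/m_b^2$, $|V_{cb}|$ & $0.07$, $0.0422$\\
$c_1(m_b)$, $c_2(m_b)$ & $1.105$, $-0.245$\\ \hline
$\Gamma(\Lambda_b)$ & $0.683(4)~\mathrm{ps}^{-1}$\\
$\Gamma(\Xi_b^0)$, $\Gamma(\Xi_b^-)$ &
$0.679(7)$, $0.635(9)~\mathrm{ps}^{-1}$\\
$\mu_\pi^2(\Lambda_b)$, $\mu_\pi^2(B)$ &
$0.483(46)$, $0.454(43)~\mathrm{GeV}^2$\\
$\mu_G^2(\Lambda_b)$, $\mu_G^2(B)$ & $0$, $0.274(53)~\mathrm{GeV}^2$\\
$\rho_D^3(\Lambda_b)$, $\rho_D^3(B)$ & $0.171$, $0.170~\mathrm{GeV}^3$\\
$\rho_D^3(\Lambda_b)$ at zero cutoff & $0.031(11)~\mathrm{GeV}^3$\\
\hline\hline
\end{tabular}
\caption{Numerical input. The measured widths and the hadronic parameters
are those collected in Ref.~\cite{LPR26}. The cutoff of the kinetic scheme
is $1$~GeV unless stated otherwise.}
\label{tab:In}
\end{table}

We begin with the spectator terms. At leading order in $\alpha_s$, and
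without Cabibbo-suppressed modes, they are \cite{NS}
\begin{align}
\Gamma_u&=4K\langle(c_1^2+c_2^2)\widetilde O_V^u+2c_1c_2O_V^u\rangle,
\notag\\
\Gamma_d&=-\frac{4K}{3}\langle c_1^2\widetilde Q^d
+(2c_1c_2+3c_2^2)Q^d\rangle,
\label{eq:NS}
\end{align}
where $K=G_F^2m_b^2|V_{cb}|^2(1-z)^2/2\pi$ and
\begin{gather}
O_V^q=\bar b_L\gamma_\mu q_L\,\bar q_L\gamma^\mu b_L,\qquad
O_S^q=\bar b_Rq_L\,\bar q_Lb_R,\notag\\
Q^q=(1+z/2)O_V^q-(1+2z)O_S^q .
\end{gather}
A tilde means that the color indices of $\bar b$ and $b$ are contracted
with each other. The same operators describe quark and antiquark
spectators. We keep the valence flavors only.

In the limit of heavy quark spin symmetry, the spins of both $\Lambda_b$
and $T$ are carried entirely by the $b$ spins. Rotational invariance and
parity then leave only the time component of the vector current in the
Fierz decomposition of the light fields,
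\begin{equation}
q_L^i\bar q_L^j\to-\tfrac14\,(q^{j\dagger}q^i)\,P_L\gamma^0 .
\end{equation}
All four operators therefore reduce to two densities,
\begin{equation}
n_1=\langle b^\dagger b\;q^\dagger q\rangle,\qquad
n_8=\langle b^\dagger t^ab\;q^\dagger t^aq\rangle ,
\end{equation}
which are the same for $q=u$ and $d$ by isospin. With the color-exchange
density $n_x=n_1/3+2n_8$ we have
\begin{equation}
\langle O_V\rangle=-2\langle O_S\rangle=\frac{n_x}{4},\quad
\langle\widetilde O_V\rangle=-2\langle\widetilde O_S\rangle=\frac{n_1}{4}.
\end{equation}
Equation (\ref{eq:NS}) becomes
\begin{align}
\Gamma_u&=K\left[(c_1^2+c_2^2)n_1+2c_1c_2n_x\right]\notag\\
&=K(1.101\,n_1-1.083\,n_8),\notag\\
\Gamma_d&=-K\frac{1+z}{2}\left[c_1^2n_1+(2c_1c_2+3c_2^2)n_x\right]\notag\\
&=K(-0.589\,n_1+0.387\,n_8).
\label{eq:Gud}
\end{align}

Next we relate the densities in the two hadrons. At leading order in its
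size, the $bb$ pair acts on the light fields as a static color antitriplet.
The light cloud of $T$ is then that of $\bar\Lambda_b$
\cite{SavageWise,EQ}. The projector $\mathcal P$ on the antitriplet
satisfies $\sigma\mathcal P=\mathcal P\sigma=-\mathcal P$, where $\sigma$
exchanges the two color indices. Since $\sigma t_1^a\sigma=t_2^a$,
\begin{equation}
\mathcal Pt_1^a\mathcal P=\mathcal Pt_2^a\mathcal P
=\tfrac12\,t^a_{\bar3}.
\label{eq:half}
\end{equation}
Charge conjugation takes $\bar\Lambda_b$ to $\Lambda_b$. It reverses the
sign of $q^\dagger q$ and preserves the product of the heavy and light
color charges. Hence
\begin{equation}
n_1(T)=-n_1(\Lambda_b),\qquad n_8(T)=\tfrac12\,n_8(\Lambda_b).
\label{eq:map}
\end{equation}
Neither factorization nor a model of the light cloud enters these
relations.

Let $n=n_1(\Lambda_b)$ and $n_8(\Lambda_b)=-\frac23\kappa n$. A baryon made
of three valence quarks has $\kappa=1$. Equations (\ref{eq:Gud}) and
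(\ref{eq:map}) give
\begin{align}
(\Gamma_u+\Gamma_d)_{\Lambda_b}&=Kn\,(0.512+0.464\kappa),\notag\\
(\Gamma_u+\Gamma_d)_{T}&=Kn\,(-0.512+0.232\kappa).
\label{eq:sums}
\end{align}
In the difference $\Delta_\Xi=\Gamma(\Xi_b^0)-\Gamma(\Xi_b^-)$ the
two-quark terms and the $s$-quark term cancel by isospin. Flavor $SU(3)$
then implies
\begin{equation}
\Delta_\Xi=(\Gamma_u-\Gamma_d)_{\Lambda_b}=Kn\,(1.689+0.980\kappa).
\label{eq:DXi}
\end{equation}
The measured value is $\Delta_\Xi=0.044(11)~\mathrm{ps}^{-1}$. The decays
$\Xi_b\to\Lambda_b\pi$ affect it by much less than its error. Eliminating
$Kn$, we find that the spectator terms of $T$ and $\Lambda_b$ differ by
\begin{align}
\delta\Gamma_{\rm sp}
&=-\frac{1.024+0.232\kappa}{1.689+0.980\kappa}\,\Delta_\Xi\notag\\
&=(-0.021\pm0.009\pm0.008)~\mathrm{ps}^{-1}.
\label{eq:dsp}
\end{align}
The fraction equals $0.52$, $0.47$ and $0.41$ at $\kappa=1/2$, $1$ and $2$,
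so the value of $\kappa$ matters little. The first error combines this
range, the error of $\Delta_\Xi$, and an allowance of $30\%$ for radiative,
$SU(3)$-breaking and nonvalence corrections.

The second error accounts for the size of the diquark. Suppose that each
valence antiquark has density $n'$ at a $b$ quark and forms a color singlet
with it with probability $P$. Then $n_1=-n'$ and $n_x=-3Pn'$, so that
\begin{equation}
(\Gamma_u+\Gamma_d)_T=Kn'(-0.628+1.044P).
\end{equation}
A pointlike diquark has $P=1/3$ and $n'=n$, which gives
$-0.005~\mathrm{ps}^{-1}$. Two separated, spin-averaged mesons have $P=1$
and $n'=f_B^2M_B/24\approx0.008~\mathrm{GeV}^3$, which gives about
$+0.003~\mathrm{ps}^{-1}$. We take the whole distance between these limits
as the error.

The normalization can be tested in two ways. At $\kappa=1$,
Eq.~(\ref{eq:DXi}) gives $n=0.016(4)~\mathrm{GeV}^3$, while hyperfine
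splittings give $0.013(5)~\mathrm{GeV}^3$ \cite{LPR26}. Also,
Eqs.~(\ref{eq:HQE}) and (\ref{eq:sums}) predict
$\Gamma(\Lambda_b)-\Gamma(B^0)\approx0.016+0.008=0.024~\mathrm{ps}^{-1}$.
Here the second term comes from the two-quark operators, and the small
spectator term of $B^0$ is neglected. The measured difference is
$0.024(4)~\mathrm{ps}^{-1}$.

We turn to the two-quark parameters. The relative motion of the $b$ quarks
is governed by $h=\mathbf p^2/m_b+V(r)$. Their momenta are
$\boldsymbol\pi_{1,2}=\boldsymbol\Pi/2\pm\mathbf p$, where
$\boldsymbol\Pi$ is the momentum of the diquark in the light cloud. Thus
\begin{equation}
\tfrac12\langle\boldsymbol\pi_1^2+\boldsymbol\pi_2^2\rangle
=\langle\mathbf p^2\rangle+\tfrac14\langle\boldsymbol\Pi^2\rangle ,
\end{equation}
and $\langle\boldsymbol\Pi^2\rangle$ is the same as for the heavy antiquark
in $\bar\Lambda_b$.

The Darwin operator is one half of the Laplacian of the chromoelectric
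energy of a $b$ quark. The other $b$ quark contributes
\begin{equation}
\rho_{bb}^3=\tfrac12\langle\nabla^2V\rangle .
\end{equation}
The contribution of the cloud is linear in $t_1^a$, so by
Eq.~(\ref{eq:half}) it is half of that in $\Lambda_b$.

The spinless cloud does not contribute to $\mu_G^2$. The other $b$ quark
does, through the interaction
\begin{equation}
H_{ss}=\frac{2}{3m_b^2}\,\mathbf s_1\cdot\mathbf s_2\,\nabla^2V ,
\label{eq:Hss}
\end{equation}
with $\mathbf s_1\cdot\mathbf s_2=1/4$ and
$\langle H_{ss}\rangle=-\mu_G^2/2m_b$. Collecting these results, we obtain
\begin{align}
\delta\mu_\pi^2&\equiv\mu_\pi^2(T)-\mu_\pi^2(\Lambda_b)
=\langle\mathbf p^2\rangle-\tfrac34\hat\mu_\pi^2,\notag\\
\delta\rho_D^3&\equiv\rho_D^3(T)-\rho_D^3(\Lambda_b)
=\rho_{bb}^3-\tfrac12\hat\rho_D^3,\notag\\
\mu_G^2(T)&=-\frac{2\rho_{bb}^3}{3m_b}.
\label{eq:two}
\end{align}

A hat denotes the part of a $\Lambda_b$ parameter due to fields too soft to
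resolve the diquark. Harder gluons dress each $b$ quark separately and
cancel in the differences. We vary the boundary between the two from $0$ to
$1$~GeV. By Table~\ref{tab:In}, $\hat\rho_D^3$ then changes by
$0.14~\mathrm{GeV}^3$. The one-loop relation
$[\mu_\pi^2]_{\rm pert}=3[\rho_D^3]_{\rm pert}/2\mu$ at cutoff $\mu$
converts this into a change of $0.21~\mathrm{GeV}^2$ in $\hat\mu_\pi^2$. We
therefore use
\begin{equation}
\hat\mu_\pi^2=0.38(11)~\mathrm{GeV}^2,\quad
\hat\rho_D^3=0.10(7)~\mathrm{GeV}^3 .
\end{equation}

The quantities $\langle\mathbf p^2\rangle$ and $\rho_{bb}^3$ require
dynamical input, and we can only estimate them. Quarkonium spectra are well
described by the potential $C\ln r$ with $C=0.733$~GeV \cite{QR}. With the
antitriplet color factor, $V=(C/2)\ln r$, the virial theorem gives
\begin{equation}
\langle\mathbf p^2\rangle=\tfrac12m_b\langle rV'\rangle
=\tfrac14m_bC=0.84~\mathrm{GeV}^2 .
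\end{equation}
Applied to bottomonium, Eq.~(\ref{eq:Hss}) and the splitting
$M_\Upsilon-M_{\eta_b}=62$~MeV \cite{PDG} give
\begin{equation}
\rho_{b\bar b}^3=\tfrac34m_b^2(M_\Upsilon-M_{\eta_b})=0.97~\mathrm{GeV}^3 .
\end{equation}
In a logarithmic potential lengths scale as $C^{-1/2}$, so
$\langle\nabla^2V\rangle\propto C^2$. Halving the potential thus gives
$\rho_{bb}^3=\rho_{b\bar b}^3/4=0.24~\mathrm{GeV}^3$.

A standard moment inequality (cf.\ Ref.~\cite{BM}) checks this value. Let
$\psi$ be the ground state of $h$, with energy $E_0$. Then
\begin{align}
(h-E_0)\,r_k\psi&=-\frac{2}{m_b}\,\partial_k\psi,\notag\\
(h-E_0)\,\partial_k\psi&=-(\partial_kV)\psi .
\end{align}
Summed over $k$, the nonnegative form $h-E_0$ has the diagonal elements
$3/m_b$ and $\rho_{bb}^3$ on $r_k\psi$ and $\partial_k\psi$. Its
off-diagonal element is $-2\langle\mathbf p^2\rangle/m_b$. The
Cauchy--Schwarz inequality gives, for any potential,
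\begin{equation}
\rho_{bb}^3\ge\frac{4\langle\mathbf p^2\rangle^2}{3m_b}.
\label{eq:CS}
\end{equation}
The right-hand side is about $0.2~\mathrm{GeV}^3$, just below our estimate.

We adopt $\langle\mathbf p^2\rangle=0.84(25)~\mathrm{GeV}^2$ and
$\rho_{bb}^3=0.25(12)~\mathrm{GeV}^3$, with assigned model errors of about
$30\%$ and $50\%$. Equation (\ref{eq:two}) then yields
\begin{align}
\delta\mu_\pi^2&=(0.56\pm0.26)~\mathrm{GeV}^2,\notag\\
\delta\rho_D^3&=(0.200\pm0.125)~\mathrm{GeV}^3,\notag\\
\mu_G^2(T)&=(-0.04\pm0.10)~\mathrm{GeV}^2 .
\label{eq:num}
\end{align}
The last error allows for spin-symmetry breaking in the cloud. It is the
size of $\mu_G^2(B)/3$, the value in a loosely bound $\bar B\bar B^*$ pair.

The four-body calculation of Ref.~\cite{Hernandez}, which assumes no
diquark, provides a comparison. It gives $M_T-2m_Q=93$ and $39$~MeV at
$m_Q=3.871$ and $5.227$~GeV. By the Feynman--Hellmann theorem, the slope in
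$1/m_Q$ estimates $\mu_\pi^2-\mu_G^2$ without hard gluons. The slope is
$0.81~\mathrm{GeV}^2$, consistent with our
$\langle\mathbf p^2\rangle+\hat\mu_\pi^2/4-\mu_G^2=0.97(27)~\mathrm{GeV}^2$.

\section{Semileptonic decays and the full width}
\label{sec:Dec}

Let $\Gamma_l$ be the inclusive width of $T\to X_{bc}l\bar\nu_l$. It has no
valence spectator term. For a massless lepton, the width per $b$ quark with
tree-level coefficients is \cite{GK,DMT}
\begin{equation}
\Gamma_0\Big[f\Big(1-\frac{\mu_\pi^2-\mu_G^2}{2m_b^2}\Big)
-2(1-z)^4\frac{\mu_G^2}{m_b^2}+d\,\frac{\rho_D^3}{m_b^3}\Big],
\end{equation}
where
\begin{align}
f&=1-8z+8z^3-z^4-12z^2\ln z,\label{eq:f}\\
d&=\tfrac23(17-16z-12z^2+16z^3-5z^4+12\ln z).\notag
\end{align}
At $z=0.07$ these are $f=0.599$ and $d=-10.7$.

We normalize to the $B$ meson, so that the radiative corrections to the
leading term cancel. In GeV units,
\begin{equation}
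\frac{\Gamma_e}{2\Gamma_e(B)}=1-0.024\Delta\mu_\pi^2-0.096\Delta\mu_G^2
-0.187\Delta\rho_D^3 ,
\end{equation}
where $\Delta$ denotes the difference between $T$ and $B$.
Equation~(\ref{eq:num}) and Table~\ref{tab:In} give
$\Delta\mu_\pi^2=0.58$, $\Delta\mu_G^2=-0.31$ and $\Delta\rho_D^3=0.20$.
The ratio is $0.978\pm0.036$. Its error includes $30\%$ of each of the last
two terms for their coefficients, and half of the Darwin term for higher
orders.

The branching fraction $\mathcal B(B\to X_ce\bar\nu_e)=10.63(15)\%$
\cite{FG} and the mean $B$ lifetime of $1.58$~ps give
$\Gamma_e(B)=0.0673~\mathrm{ps}^{-1}$. Therefore
\begin{equation}
\Gamma_e\simeq\Gamma_\mu=(8.7\pm0.3)\times10^{-11}~\mathrm{MeV}.
\label{eq:Gsl}
\end{equation}

We now ask how much of $\Gamma_l$ can go to scalar states. Work in the rest
frame of $T$, with the momentum $q$ of the lepton pair along the third
axis. Let $|T_i\rangle$, $i=1,2,3$, be the states linearly polarized along
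the axes. Project the currents $V^\mu=\bar c\gamma^\mu b$ and
$A^\mu=\bar c\gamma^\mu\gamma_5b$ on the transverse unit vectors $e_1$,
$e_2$ and on
\begin{equation}
e_L=\frac{(|\mathbf q|,0,0,q_0)}{\sqrt{q^2}},\qquad
e_t=\frac{q}{\sqrt{q^2}} .
\end{equation}
This defines eight components $J=V_a,A_a$. As shown in the Appendix, they
add incoherently in the unpolarized width,
\begin{equation}
\Gamma_l=\sum_J\Gamma[J],\qquad
\Gamma[J]=\frac13\sum_{i=1}^3\Gamma^{(i)}[J].
\label{eq:dec}
\end{equation}
Each $\Gamma^{(i)}[J]$ is a sum of $|\langle X|J|T_i\rangle|^2$ over final
states $X$ with nonnegative weights.

Let $X$ have $J^P=0^+$. It may be a bound state or a partial wave of
several hadrons. Lorentz invariance and parity require
\begin{align}
\langle X|V^\mu|T(p,\epsilon)\rangle
&=g\,\varepsilon^{\mu\nu\alpha\beta}\epsilon_\nu p_\alpha q_\beta,\\
\langle X|A^\mu|T(p,\epsilon)\rangle
&=a_0\epsilon^\mu+(\epsilon\cdot q)(a_1p^\mu+a_2q^\mu).\notag
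\end{align}
These four form factors are equivalent to those of Ref.~\cite{Agaev}.
Whatever their values, $V_L$ and $V_t$ do not produce $X$. Each of the
other six components produces it from just one polarization $i(J)$:
\begin{equation}
\begin{array}{c|cccccc}
J&A_1&A_2&A_L&A_t&V_1&V_2\\ \hline
i(J)&1&2&3&3&2&1
\end{array}
\label{eq:sel}
\end{equation}
Adding the final states with other quantum numbers can only increase
$\Gamma^{(i(J))}[J]$. The total width to scalar states thus obeys
\begin{equation}
\Gamma_l(0^+)\le\frac13\sum_{J\ne V_L,V_t}\Gamma^{(i(J))}[J].
\label{eq:exact}
\end{equation}
This inequality is exact in QCD.

Its right-hand side is inclusive and can be expanded in local operators. To
any order in $\alpha_s$, an operator with one heavy bilinear acts on the
spin of a $b$ quark as $1$ or as $\boldsymbol\sigma$. In the spin-symmetry
limit $|T_i\rangle=|\chi_i\rangle\otimes|\Phi\rangle$. Here $\chi_i$ is the
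triplet state of the two $b$ spins, and $\Phi$, which describes everything
else, does not depend on $i$.

Within the triplet, $\boldsymbol\sigma_1$ and $\boldsymbol\sigma_2$ both
act as the total spin, whose Cartesian matrix elements are
$(S^k)_{ij}=-i\varepsilon_{kij}$. Consequently
\begin{equation}
\langle\chi_i|\boldsymbol\sigma_{1,2}|\chi_i\rangle=0
\quad\text{for each } i.
\end{equation}
All such operators therefore have the same expectation value in the three
states, and $\Gamma^{(i)}[J]=\Gamma[J]$.

To find the order of the corrections, note that the projector on
$|T_i\rangle$ contains only tensors of rank zero and two. Dependence on $i$
requires a parity-even operator of rank two, and the first of these have
dimension five. They enter at order $1/m_b^2$. By the preceding argument
their matrix elements also need a violation of spin symmetry, which costs
another power of $1/m_b$. Operators with two heavy bilinears start at
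dimension six. Equation (\ref{eq:exact}) thus becomes
\begin{equation}
\Gamma_l(0^+)\le\frac13\big(\Gamma_l-\Gamma[V_L]-\Gamma[V_t]\big)
\le\frac13\,\Gamma_l ,
\label{eq:third}
\end{equation}
up to relative corrections of order $1/m_b^3$. The derivation does not use
the size of the diquark, the potential $V(r)$, or any property of
$Z_{bc}^0$ except its spin and parity.

With Eq.~(\ref{eq:Gsl}) we obtain, for $l=e,\mu$,
\begin{equation}
\Gamma(T\to Z_{bc}^0l\bar\nu_l)\le(2.9\pm0.1)\times10^{-11}~\mathrm{MeV}.
\label{eq:bound}
\end{equation}
At tree level $\Gamma[V_L]=0.276\,\Gamma_e$ (see the Appendix). The first
inequality in Eq.~(\ref{eq:third}) then lowers the limit to
$0.24\,\Gamma_e=2.1\times10^{-11}$~MeV, although this sharper number is
subject to $O(\alpha_s)$ and $O(1/m_b^2)$ corrections. For the $\tau$
lepton we use the $B$-meson ratio $\Gamma_\tau/\Gamma_e\approx0.22$
\cite{FLR}, which applies to $T$ at leading power. The limit is then about
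$0.6\times10^{-11}$~MeV.

Finally, we subtract Eq.~(\ref{eq:HQE}) for $\Lambda_b$ from the same
equation for $T$:
\begin{align}
\tfrac12\Gamma={}&\Gamma(\Lambda_b)-k_\pi\delta\mu_\pi^2-k_G\mu_G^2(T)
\notag\\
&-k_D\delta\rho_D^3+\delta\Gamma_{\rm sp}.
\label{eq:master}
\end{align}
The terms are listed in Table~\ref{tab:Out}. The second error of the Darwin
term is a $30\%$ allowance for its leading-order coefficient. We assign
half of the Darwin term to the omitted $1/m_b^4$ terms and finite-size
corrections to Eq.~(\ref{eq:two}).

\begin{table}[t]
\begin{tabular}{|c|c|}
\hline\hline
Term & Contribution ($10^{-3}~\mathrm{ps}^{-1}$)\\ \hline
$\Gamma(\Lambda_b)$ & $683\pm4$\\
kinetic & $-10\pm5$\\
chromomagnetic & $+1\pm3$\\
Darwin & $-33\pm21\pm10$\\
spectator & $-21\pm9\pm8$\\
higher orders & $0\pm17$\\ \hline
$\Gamma/2$ & $620\pm32$\\
\hline\hline
\end{tabular}
\caption{The terms of Eq.~(\ref{eq:master}). Errors are added in
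quadrature.}
\label{tab:Out}
\end{table}

The full width, lifetime and inclusive semileptonic branching fraction are
\begin{align}
\Gamma&=(8.2\pm0.4)\times10^{-10}~\mathrm{MeV},\notag\\
\tau&=(0.81\pm0.04)~\mathrm{ps},\notag\\
\Gamma_e/\Gamma&=(10.6\pm0.5)\% .
\label{eq:final}
\end{align}
Equations (\ref{eq:third}) and (\ref{eq:final}) are our principal results.

\section{Analysis and conclusions}
\label{sec:Con}

The power corrections make a $b$ quark decay about $9\%$ more slowly in $T$
than in $\Lambda_b$. The largest effect is the Darwin interaction inside
the diquark. The next is the change of sign of the spectator term, which
follows from Eq.~(\ref{eq:map}).

Our central lifetime agrees with the leading-power estimate of
Ref.~\cite{Ali18}. That approximation cannot distinguish between half the
$\Lambda_b$ lifetime, $0.73$~ps, and half the $B^+$ lifetime, $0.82$~ps,
and it omits the binding of the $bb$ pair. With these effects calculated,
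the range $0.4$--$0.8$~ps quoted in Ref.~\cite{Ali24} is replaced by a
prediction with a $5\%$ uncertainty. The values $9.18$~fs \cite{Agaev},
$367$~fs \cite{KR} and $7.6$~ps \cite{Hernandez} are incompatible with it.
The full width found in Ref.~\cite{Hernandez}, $8.7\times10^{-11}$~MeV, is
already exhausted by the electron channel (\ref{eq:Gsl}).

The sum rule width (\ref{eq:SR}) exceeds the bound (\ref{eq:bound}) by a
factor of about $900$. For the $\tau$ mode, where Ref.~\cite{Agaev} gives
$1.88\times10^{-8}$~MeV, the factor is about $3000$. A different mass of
$Z_{bc}^0$ would not change the bound. The model widths of
Ref.~\cite{Ali24}, $0.32\times10^{-11}$~MeV for light leptons and
$0.11\times10^{-11}$~MeV for $\tau$, satisfy it. The branching fraction to
all scalar states cannot exceed about $3.5\%$ per light lepton, so these
channels cannot determine the lifetime.

The two results rest on different assumptions. The one-third bound needs
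only the HQE, with its usual assumption of quark--hadron duality, and the
fact that the heavy quarks carry the spin of $T$. It limits the exclusive
width but does not predict it. The lifetime also uses the compact-diquark
limit and two estimated parameters. Its theoretical errors are assigned and
have no statistical meaning.

To display the dependence on these two parameters, we write
Eq.~(\ref{eq:master}) as
\begin{equation}
\frac{\Gamma}{\mathrm{ps}^{-1}}=1.35(4)
-0.035\frac{\langle\mathbf p^2\rangle}{\mathrm{GeV}^2}
-0.325\frac{\rho_{bb}^3}{\mathrm{GeV}^3}.
\end{equation}
Both are positive, the second by Eq.~(\ref{eq:CS}). At this order,
therefore, $\tau\ge0.74(2)$~ps for any $bb$ potential. The largest single
error in Eq.~(\ref{eq:final}) comes from the Darwin parameter. It is a
forward matrix element in a state that is stable in QCD, so a lattice
calculation could reduce this error directly.

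\appendix*
\section{Components of the semileptonic rate}

After integration over the lepton momenta at fixed $q$, the lepton tensor
is proportional to $q^2\sum_a\ell_a\,e_a^\mu e_a^\nu$. With $x=m_l^2/q^2$,
the weights are
\begin{equation}
\ell_{1,2,L}=(1-x)^2\Big(1+\frac x2\Big),\qquad
\ell_t=\frac{3x}{2}(1-x)^2 .
\end{equation}
This tensor is symmetric. The vector--axial interference in the unpolarized
hadron tensor is proportional to
$\varepsilon^{\mu\nu\alpha\beta}p_\alpha q_\beta$ and drops out. The same
holds when the sum is restricted to final states of given spin and parity.
This gives Eq.~(\ref{eq:dec}), with
\begin{align}
\Gamma^{(i)}[J_a]&=\frac{G_F^2|V_{cb}|^2}{12\pi^3}
\int dq_0\,d|\mathbf q|\;\mathbf q^2q^2\ell_a\,w_i[J_a],\notag\\
w_i[J]&=\sum_X(2\pi)^3\delta^4(p-q-p_X)
\frac{|\langle X|J|T_i\rangle|^2}{2M_T}.
\end{align}

For the tree-level rate we set $m_l=0$, $m_b=1$ and $m_c=y=\sqrt z$. The
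charm quark has energy $E$ and momentum $k=\sqrt{E^2-y^2}$, with
$y\le E\le(1+y^2)/2$ and $q^2=1+y^2-2E$. For a real spacelike unit vector
$e$, the squared vector amplitude, averaged over the $b$ spin and summed
over the $c$ spin, is
\begin{equation}
2\left[2(e\cdot p_b)(e\cdot p_c)+E-y\right].
\end{equation}
We have $e_L\cdot p_b=e_L\cdot p_c=k/\sqrt{q^2}$, and the transverse
products vanish. Per $b$ quark, and apart from the factor
$\delta(1-q_0-E)$,
\begin{equation}
w[V_{1,2}]=\frac{E-y}{2E},\qquad
w[V_L]=\frac{(1+y)^2}{q^2}\,\frac{E-y}{2E}.
\end{equation}
The axial components follow from $y\to-y$. The sum of all components is
\begin{equation}
16\Gamma_0\int dE\,k\left[3E(1+y^2)-4E^2-2y^2\right]=\Gamma_0f ,
\end{equation}
in agreement with Eq.~(\ref{eq:f}). Using
\begin{align}
\int dE\,kE&=\frac{(1-y^2)^3}{24},\notag\\
\int dE\,k&=\frac{1-y^4}{8}+\frac{y^2}{2}\ln y ,
\end{align}
we find
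\begin{align}
\frac{\Gamma[V_L]}{\Gamma_e}=\frac{(1+y)^2}{3f}
\big[&(1-y^2)^3-3y(1-y^4)\notag\\
&-12y^3\ln y\big].
\end{align}
At $z=0.07$ this ratio equals $0.276$.

\end{document}
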